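\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\overline{T}}
\newcommand{\Um}[1]{U^-[\overline{#1}]}
\newcommand{\Up}[1]{S(U^+[\overline{#1}])}
\newcommand{\Uf}{U_{\mathrm{fin}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
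\numberwithin{equation}{section}

\title[Conjugacy and induced modules]{Conjugacy and induced modules for\\
Borel subalgebras of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lentner and Vocke conjectured a formula for the graded algebra of a character
shifted right coideal subalgebra of $U_q(\g)$ and proved it in type $A_n$. We prove
a stronger statement in all types: up to localization, a character shift is
\emph{conjugate} to its graded algebra, by a product of $q$-exponentials.

For every triangular Borel subalgebra $B$, conjugation yields an equivalence between
the usual category $\cO$ and a category $\cO$ for $B$. We determine the composition
factors and the irreducible quotients of all modules induced from characters of $B$.
The irreducible quotient need not be unique: the number of such quotients is an
explicit power of two.
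\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A semisimple Lie algebra $\g$ has only one theory of Verma modules, because its
Borel subalgebras are conjugate. For the quantum group $U=U_q(\g)$ the situation
looks different. Following a question of Heckenberger, Lentner and Vocke \cite{LV19}
call a right coideal subalgebra \emph{basic} if it has no finite-dimensional
irreducible module of dimension $>1$, and a \emph{Borel subalgebra} if it is maximal
among the basic ones. They found Borel subalgebras that are not even isomorphic to
$U^{\geq0}$, the smallest being a quantum Weyl algebra in $U_q(\sl_2)$.

Their main tool is the graded algebra of a character shift $\Um{w}_\phi$. Their
Conjecture~A predicts this algebra up to localization. They prove it in type $A_n$
and in many cases of the other classical types. Their Conjecture~B describes the
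Borel subalgebras that are \emph{triangular}, meaning
$B=(B\cap U^{\leq0})(B\cap U^{\geq0})$, and they prove one direction wherever
Conjecture~A holds. They expect the graded algebra to govern the induced modules
$V(B,\chi)=U\otimes_B\kk_\chi$, which they decompose for $\sl_2$. In
\cite[Problems 4.5--4.7]{LV19} they ask whether $V(B,\chi)$ has a unique irreducible
quotient, how it decomposes, and whether $B$ has a good category $\cO$.

A degeneration alone loses too much information to answer these questions. Our main
point is that this particular degeneration is a conjugation. Let $\phi$ be a character
of $\Um{w}$. The roots $\beta$ with $\phi(F_\beta)\neq0$ form a set $\Sigma$ of
pairwise orthogonal roots. With $\Lambda$ the root lattice, put
\[
w'=\Big(\prod_{\beta\in\Sigma}s_\beta\Big)w,\qquad
\Lambda_\Sigma=\{\nu\in\Lambda\mid\langle\nu,\beta^\vee\rangle\in2\Z
\text{ for all }\beta\in\Sigma\}=\Z\Sigma\oplus\Sigma^\perp .
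\]

\begin{mainthm}\label{thmA}
For every $\g$, $w$ and $\phi$ there is a product $g$ of $|\Sigma|$ formal
$q$-exponentials of negative root vectors such that $g^{-1}\Um{w}_\phi\,g$ lies in
$U$ and
\[
\kk[\Z\Sigma]\cdot g^{-1}\Um{w}_\phi\,g\;=\;\kk[\Z\Sigma]\cdot\Um{w'}\;=\;
\kk[\Z\Sigma]\cdot\gr\big(\Um{w}_\phi\big).
\]
\end{mainthm}

The second equality is Conjecture~A. The first one leads to a quantum form of the
conjugacy theorem. Let $B_w$ be the image of $U^{\geq0}$ under the Lusztig
automorphism $T_{w^{-1}}^{-1}$.

\begin{mainthm}\label{thmB}
The triangular Borel subalgebras of $U$ correspond bijectively to the pairs
$(w,\phi)$. They are
\[
B(w,\phi)=\Um{w}_\phi\;\kk[\Sigma^\perp]\;\Up{w'w_0}_{\phi_+},
\]
where $\phi_+$ is determined by $\phi$ and is supported on the same roots. There is
a product $h$ of $|\Sigma|$ formal $q$-exponentials with
$h^{-1}B(w,\phi)h\subset B_w$. Inverting one element $K_\nu$ turns this conjugate
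into a subalgebra over which $B_w$ is free of rank $[\Lambda:\Lambda_\Sigma]$.
\end{mainthm}

Now fix $B=B(w,\phi)$. A weight $\mu\in\TT=\Hom(\Lambda,\kk^\times)$ is a character
of $B_w$ and gives a character $\chi_\mu(b)=\mu(h^{-1}bh)$ of $B$. Let
$M(\mu)=U\otimes_{B_w}\kk_\mu$, with irreducible quotient $L(\mu)$. These are the
usual highest weight modules, twisted by an automorphism. Let $\Phi_\mu$ be the root
subsystem generated by those $w\alpha_i$ for which
$\mu(K_{w\alpha_i})\in\pm q_{\alpha_i}^{\N}$, where $0\in\N$. Put
$\Lambda_\mu=\Lambda_{\Sigma\setminus\Phi_\mu}$, so that
$2\Lambda\subset\Lambda_\Sigma\subset\Lambda_\mu\subset\Lambda$.

\begin{mainthm}\label{thmC}
Let $B=B(w,\phi)$ be any triangular Borel subalgebra.
\begin{enumerate}[a)]
\item Every character of $B$ is some $\chi_\mu$, and $\chi_\mu=\chi_\eta$ iff
$\mu=\eta$ on $\Lambda_\Sigma$.
\item The modules $V(B,\chi)$, with their grading by $\Lambda/\Lambda_\Sigma$, lie in
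a category $\cO_B$ that is equivalent to a sum of blocks of the usual category $\cO$.
The equivalence commutes with tensoring by finite-dimensional modules and matches
$V(B,\chi_\mu)$ with $M(\mu)$.
\item There are irreducible $U$-modules $L_B(\mu)$, with $L_B(\mu)\cong L_B(\eta)$
iff $\mu=\eta$ on $\Lambda_\mu$. The module $V(B,\chi)$ has finite length, its
composition factors are of this form, and
\[
[V(B,\chi):L_B(\eta)]=\sum_{\mu:\;\chi_\mu=\chi}[M(\mu):L(\eta)].
\]
At most one summand is nonzero.
\item $V(B,\chi_\mu)$ has exactly $[\Lambda_\mu:\Lambda_\Sigma]$ maximal submodules,
and the corresponding quotients are pairwise non-isomorphic.
\item $V(B,\chi_\mu)$ is irreducible iff $M(\mu)$ is irreducible.
\end{enumerate}
\end{mainthm}

This answers the three problems for all triangular Borel subalgebras. The answer to
the first is negative already for $\sl_3$. For transcendental $q$ and integral weights
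the multiplicities in c) are Kazhdan--Lusztig numbers, see \cite{AM15}. We prove
nothing about Borel subalgebras that are not assumed to be triangular.

We build on the classification of character shifts by Heckenberger and Kolb
\cite{HK11}. The algebras $B(w,\phi)$ were constructed and shown to be Borel in
\cite{LV17} when $\Sigma$ consists of simple roots and $w'=1$. The pairs $(w',w)$
also index the strata of zeros of the standard Poisson structure on the flag variety
\cite{CMY24}, and the lines in Definition~\ref{def_B} should be thought of as these
points. For $\sl_2$, conjugating a twisted primitive element into the Cartan part by
$q$-exponentials is a known device \cite{Ros00,Sto03}. Characters are applied to one
leg of the $R$-matrix in the construction of vertex-IRF transformations \cite{BRT07}.
Taking finite vectors in a completed module is the idea behind the Casselman--Jacquet
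functor.

Section~2 fixes notation. In Section~3 we construct $h$ and $B(w,\phi)$ and show that
conjugation by $h$ is birational. In Section~4 we prove Theorems~\ref{thmA} and
\ref{thmB} and settle Conjecture~B. In Section~5 we prove Theorem~\ref{thmC}.
Section~6 treats $\sl_2$ and $\sl_3$.

\section{Preliminaries}

\subsection{Quantum groups}
The field $\kk$ is algebraically closed of characteristic $0$, and $q\in\kk^\times$
is not a root of unity. We follow \cite{Jan96,LV19}, so
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
We write $\Delta(u)=u_1\otimes u_2$, where the factors of a weight vector are taken
to be weight vectors. Let $U_\gamma$ be the weight spaces, $\Lambda_+$ the monoid
spanned by the simple roots, $\rho$ the Weyl vector and $q_\beta=q^{(\beta,\beta)/2}$.
The \emph{height} of an element of $U_{\pm\gamma}$, $\gamma\in\Lambda_+$, is the
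height of $\gamma$. For a subgroup $L\subset\Lambda$, the span of the $K_\nu$,
$\nu\in L$, is $\kk[L]$. Orthogonal complements are taken in $\Lambda$.

For a dominant integral weight $\lambda$, let $V_\lambda$ be the irreducible module,
with extremal vectors $v_{w\lambda}$. The letter $V$ stands for a finite-dimensional
module of type~$1$. These modules separate $U$ \cite[5.11]{Jan96}, so identities
between formal sums of weight vectors can be tested on them.

For a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$ let
$\bT_w=T_{i_1}^{-1}\cdots T_{i_\ell}^{-1}$, acting on $U$ and on each $V$. Let
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ be the elements of $\Phi^+(w)$, and
let $E_{\beta_k},F_{\beta_k}$ be the images of $E_{i_k},F_{i_k}$ under
$T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}$. The ordered monomials in the $F_{\beta_k}$
form a basis of a right coideal subalgebra $\Um{w}$. Likewise the $E_{\beta_k}$
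generate $U^+[\overline w]$, and $\Up{w}$ is a right coideal subalgebra
\cite[Thm.~2.8]{LV19}. By the PBW theorem for $w_0=w^{-1}\cdot ww_0$,
\begin{equation}\label{eq_Bw}
B_w=\bT_w(U^{\geq0})=\Um{w}\,U^0\,\Up{ww_0}.
\end{equation}
The weights of $B_w$ lie in $w\Lambda_+$, and its zero weight space is $U^0$.

The rules $F_i\leftrightarrow E_iK_i^{-1}$ and $K_\nu\mapsto K_\nu$ define an
involution $\zeta$ of $U$ that reverses products and preserves the coproduct. It
exchanges $\Um{w}$ and $\Up{w}$, since graded connected right coideal subalgebras of
$U^{\geq0}$ are determined by their weights (loc.\ cit.). Hence $\zeta(B_w)=B_{ww_0}$.

\subsection{Right coideal subalgebras}
For a character $\phi$ of a right coideal subalgebra $C$ put $u^\phi=\phi(u_1)u_2$
and $C_\phi=\{u^\phi\mid u\in C\}$. Then $\Delta(u^\phi)=u_1^\phi\otimes u_2$ and
$\varepsilon(u^\phi)=\phi(u)$. If $Y\in\Um{w}$ has weight $-\delta$, then
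$Y^\phi=Y+\dots+\phi(Y)K_{-\delta}$, where the height decreases from left to right.
If $X\in\Up{w}$ has weight $\gamma$, then $X^\phi\in U^+K_{-\gamma}$.

\begin{theorem}[{\cite[Sections 2 and 3]{HK11}}]\label{thm_HK}
Let $\phi$ be a character of $\Um{w}$. Then
$\Sigma=\Sigma(\phi)=\{\beta\in\Phi^+(w)\mid\phi(F_\beta)\neq0\}$ consists of pairwise
orthogonal roots, $\ell(w')=\ell(w)-|\Sigma|$, and $\Sigma$ is determined by $w$ and
$w'$. Every right coideal subalgebra $C\subset U^{\leq0}$ for which $C\cap U^0$ is a
Hopf algebra equals $\Um{w}_\phi\,\kk[L]\cong\Um{w}\otimes\kk[L]$, as a vector space,
for a unique triple $(w,\phi,L)$ with $L\subset\Sigma^\perp$.
\end{theorem}

Applying $\zeta$ gives the same for $U^{\geq0}$. So the triangular right coideal
subalgebras $C$ for which $C\cap U^0$ is a Hopf algebra have the form
\begin{equation}\label{eq_form}
C=\Um{w}_\phi\;\kk[L]\;\Up{w_+}_\psi,\qquad L\perp\Sigma(\phi)\cup\Sigma(\psi).
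\end{equation}
Comparing terms of maximal height shows that $C\cap U^{\leq0}=\Um{w}_\phi\kk[L]$, and
similarly for $U^{\geq0}$. Hence the data are unique. For a Borel subalgebra,
$C\cap U^0$ is always a Hopf algebra. Indeed it is spanned by group-like elements,
and adjoining their inverses does not enlarge the image of $C$ in any
finite-dimensional module, so the resulting algebra is still basic.

\subsection{The pairing and the quasi-$R$-matrix}
We use the pairing $U^{\leq0}\times U^{\geq0}\to\kk$ of \cite[6.12]{Jan96}. It is
nonzero only on opposite weights, and it satisfies
$(K_\mu,K_\nu)=q^{-(\mu,\nu)}$, $(y,xx')=(y_1,x')(y_2,x)$, and $(y,xK_\nu)=(y,x)$ for
$y\in U^-$. The relations of $U$ take the Drinfeld double form
\begin{equation}\label{eq_double}
(y_1,x_1)\,y_2x_2=x_1y_1\,(y_2,x_2),\qquad y\in U^{\leq0},\ x\in U^{\geq0}.
\end{equation}
Define the $q$-exponentials and their ordered product
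\[
e_\beta(t)=\sum_{n\geq0}(-1)^nq_\beta^{-n(n-1)/2}
\frac{(q_\beta-q_\beta^{-1})^n}{[n]_\beta!}\,t^n,\qquad
\Theta_w=\prod_{k=1}^{\ell}e_{\beta_k}(F_{\beta_k}\otimes E_{\beta_k})
=\sum_jy_j\otimes x_j .
\]
Here the $x_j$ are the ordered monomials in the $E_{\beta_k}$, and the $y_j$ form a
basis of $\Um{w}$. For $w=w_0$ the $y_j$ and $x_j$ are dual bases of $U^-$ and $U^+$
\cite[8.29, 8.30, 6.16]{Jan96}. By \cite[5.3.4]{Lus93} and induction on $\ell$, on
tensor products we have
\begin{equation}\label{eq_T}
\Delta(\bT_w)=\Theta_w\,(\bT_w\otimes\bT_w).
\end{equation}

\subsection{Parity and local finiteness}
Grade $U$ by $\Lambda/2\Lambda$, with $E_i,F_i,K_\nu$ in degrees $\alpha_i,0,\nu$. For
a group $2\Lambda\subset\Lambda'\subset\Lambda$, the elements with degree in $\Lambda'$
form the right coideal subalgebra $U(\Lambda')=U^-S(U^+)\kk[\Lambda']$. It is stable
under $\zeta$, and $U(2\Lambda)$ is also stable under $\bT_w$.

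Let $\Uf$ be the subalgebra of locally finite elements for the action
$x\triangleright u=x_2uS^{-1}(x_1)$. For any $U$-module $M$ the map
$M\otimes\Uf\to M$, $m\otimes u\mapsto um$, is $U$-linear. For dominant
$\lambda\in\Lambda$ we have $K_{2\lambda}\in\Uf$ \cite{JL92}. Put $z=K_{4\rho}$. Then
$F_i\triangleright z$ and $E_i\triangleright z$ are nonzero multiples of $zF_i$ and
$zE_iK_i^{-1}$, so
\begin{equation}\label{eq_fin}
u\in U(2\Lambda)\quad\Longrightarrow\quad z^nu\in\Uf\ \text{ for all large }n.
\end{equation}

\section{Borel subalgebras}

From now on we fix $w$ and $\phi$ and write $B^-=\Um{w}_\phi$.

\subsection{The conjugating element}
Let $\widehat U$ be the algebra of formal sums of weight vectors whose weights lie in
finitely many translates of $\N\Sigma$. Define
\[
h=(\phi\otimes\id)(\Theta_w)=\prod_{\beta\in\Sigma}e_\beta\big(\phi(F_\beta)E_\beta\big)
\in\widehat U,\qquad \Theta_w^\phi=\sum_jy_j^\phi\otimes x_j .
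\]

\begin{lemma}\label{lm_h}
We have $\Delta(h)\,\Theta_w=\Theta_w^\phi\,(h\otimes1)$. If $Y\in\Um{w}$ has weight
$-\delta$, then $h^{-1}Y^\phi h$ lies in $B_w$, and its component of weight $0$ is
$\phi(Y)K_\delta$.
\end{lemma}
\begin{proof}
Coassociativity and \eqref{eq_T} give
$(\id\otimes\Delta)(\Theta_w)(1\otimes\Theta_w)=
(\Delta\otimes\id)(\Theta_w)(\Theta_w\otimes1)$. All first tensor factors lie in
$\Um{w}$, and applying $\phi$ to them gives the first claim.

Since $T_iF_i=-K_i^{-1}E_i$, the element $Z=\bT_w^{-1}(Y)$ lies in
$U^+K_{w^{-1}\delta}$. By \eqref{eq_T},
\[
\Theta_w^{-1}\Delta(Y)\Theta_w=(\bT_w\otimes\bT_w)\Delta(Z)\in B_w\otimes B_w .
\]
The part of the right side whose second factor has weight $0$ is $Y\otimes K_\delta$.
The left side has its first factors in $\Um{w}$. Apply $\phi\otimes\id$.
\end{proof}

Put $m_\lambda=hv_{w\lambda}\in V_\lambda$. By the lemma,
\begin{equation}\label{eq_eig}
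Y^\phi m_\lambda=\phi(Y)\,q^{(\delta,w\lambda)}m_\lambda .
\end{equation}

\begin{definition}\label{def_B}
Let $B=B(w,\phi)$ be the largest right coideal of $U$ that preserves all the lines
$\kk m_\lambda$. Equivalently, $B$ consists of the $u\in U$ that preserve every
subspace $m_\lambda\otimes V\subset V_\lambda\otimes V$.
\end{definition}

Thus $B$ is a right coideal subalgebra containing $B^-$.

\begin{lemma}\label{lm_conj}
$B=\{u\in U\mid h^{-1}uh\in B_w\}$.
\end{lemma}
\begin{proof}
First let $w=1$. Clearly $U^{\geq0}\subset B$. Write $u\in B$ as $\sum Y_ju_j$, with
a homogeneous basis $Y_j$ of $U^-$ and $u_j\in U^{\geq0}$. Let $-\delta$ be a weight
of maximal height among the $Y_j$ with $u_j\neq0$. The component of
$u(v_\lambda\otimes v)$ in $(V_\lambda)_{\lambda-\delta}\otimes V$ is
$\sum Y_jv_\lambda\otimes K_{-\delta}u_j'v$, summed over the $Y_j$ of weight $-\delta$.
Here $u_j'\neq0$ if $u_j\neq0$, being obtained from it by rescaling the generators.
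For large $\lambda$ these $Y_jv_\lambda$ are linearly independent. Hence $\delta=0$,
and $B=U^{\geq0}$.

In general, $\Theta_w$ preserves $v_{w\lambda}\otimes V$ and $\Theta_w^\phi$ preserves
$m_\lambda\otimes V$. So \eqref{eq_T} and Lemma~\ref{lm_h} give
\[
\bT_w(v_\lambda\otimes V)=v_{w\lambda}\otimes V,\qquad
h(v_{w\lambda}\otimes V)=m_\lambda\otimes V .
\]
Thus $u\in B$ iff $h^{-1}uh$ preserves the graded subspaces $v_{w\lambda}\otimes V$.
By the case $w=1$, this holds iff all its homogeneous components lie in $B_w$. Only
finitely many of them can then be nonzero, because $\Sigma\subset-w\Lambda_+$.
\end{proof}

\subsection{Triangular decomposition}

\begin{lemma}\label{lm_tri}
$B$ has the form \eqref{eq_form} with $L=\Sigma^\perp$, that is,
$B=B^-\,\kk[\Sigma^\perp]\,B^+$ with $B^+=\Up{w_+}_{\phi_+}$ for some $w_+,\phi_+$.
\end{lemma}
\begin{proof}
If $\nu\perp\Sigma$, then $K_\nu$ commutes with $h$. If $(\nu,\beta)\neq0$ for some
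$\beta\in\Sigma$, then $h^{-1}K_\nu h$ has a nonzero component of weight
$\beta\notin w\Lambda_+$. So $B\cap U^0=\kk[\Sigma^\perp]$.

Write $u\in B$ as $\sum Y_ju_j$ as above, where the basis $Y_j$ now extends a basis of
$\Um{w}$. Let $J$ be the set of those $j$ with $u_j\neq0$ for which $Y_j$ has maximal
height, and let $j\in J$. Applying the functional
$Y_ix\mapsto\delta_{ij}\varepsilon(x)$, $x\in U^{\geq0}$, to the second factor of
$\Delta(u)$ gives $u_j$. So $u_j\in B$. Moving an $E_i$ past an element of $U^-$
produces only corrections of smaller height in $U^-$. Therefore the coefficient of
$Y_j$ in $h^{-1}uh$ is $h^{-1}u_jh\neq0$, and $Y_j\in\Um{w}$ by \eqref{eq_Bw} and
Lemma~\ref{lm_conj}. Now $u-\sum_{j\in J}Y_j^\phi u_j\in B$ has smaller maximal
height. By induction $B=B^-(B\cap U^{\geq0})$, and Theorem~\ref{thm_HK} applies.
\end{proof}

Call $x\in U^{\geq0}$ \emph{orthogonal} to $B^-$ if $(y,x)=\varepsilon(y)\varepsilon(x)$
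for all $y\in B^-$.

\begin{lemma}\label{lm_orth}
A right coideal of $U^{\geq0}$ lies in $B$ iff it is orthogonal to $B^-$. If
$x\in U^+K_\nu$ is orthogonal to $B^-$, then
$xm_\lambda=\varepsilon(x)q^{(\nu,w\lambda)}m_\lambda$.
\end{lemma}
\begin{proof}
Extend the reduced expression of $w$ to one of $w_0$. The new root vectors $E_\beta$
kill $v_{w\lambda}$. So duality of the PBW bases gives
$xv_{w\lambda}=q^{(\nu,w\lambda)}\sum_j(y_j,x)\,x_jv_{w\lambda}$ for $x\in U^+K_\nu$,
where the sum runs over the terms of $\Theta_w$. It also gives $(Y,h)=\phi(Y)$ for
$Y\in\Um{w}$, whence $(Y,xh)=(Y^\phi,x)$. Therefore
\[
xm_\lambda=q^{(\nu,w\lambda)}\sum_j(y_j^\phi,x)\,x_jv_{w\lambda},\qquad
m_\lambda=\sum_j\varepsilon(y_j^\phi)\,x_jv_{w\lambda}.
\]
The $x_jv_{w\lambda}$ of a given weight are linearly independent for large $\lambda$,
since $\bT_w^{-1}$ maps these $x_j$ into a single space $U^-K_\eta$. Hence $x$
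preserves all $\kk m_\lambda$ iff it is orthogonal to $B^-$, and then it has the stated
eigenvalue. Finally, a right coideal of $U^{\geq0}$ is the sum of its intersections
with the spaces $U^+K_\nu$, as one sees by projecting the second factor of $\Delta$
to $U^0$.
\end{proof}

\subsection{Localization}
The next result says that conjugation by $h$ is a birational automorphism of
$U'=U(\Lambda_\Sigma)$. Put
\[
\cA=U'\cap hU'h^{-1}\subset\widehat U,\qquad z_w=K_{4w\rho},\qquad a=hz_wh^{-1}.
\]

\begin{proposition}\label{prop_loc}
We have $z,a\in\cA$. For every $u\in U'$ and all large $n$, both $z^nu$ and
$hz_w^nuh^{-1}$ lie in $\cA$. Hence $U'=\cA[z^{-1}]$ and $hU'h^{-1}=\cA[a^{-1}]$ are
two-sided Ore localizations of $\cA$.
\end{proposition}
\begin{proof}
The operator $\tilde h=h\bT_w$ commutes with homomorphisms of finite-dimensional
modules. By \eqref{eq_T} and Lemma~\ref{lm_h} it acts on tensor products as
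$\Theta_w^\phi(\tilde h\otimes\bT_w)$. Let $u$ lie in a finite-dimensional submodule
$V\subset\Uf$. Applying $\tilde h^{\pm1}$ to the $U$-linear maps $M\otimes V\to M$
gives
\[
\tilde hu\tilde h^{-1}\in V\cdot B^-,\qquad
\tilde h^{-1}u\tilde h\in V\cdot\tilde h^{-1}B^-\tilde h .
\]
Both spaces lie in $U$, the second by Lemma~\ref{lm_h}. So $h^{-1}\Uf h$ and
$h\bT_w(\Uf)h^{-1}$ lie in $U$. The components of $h^{\pm1}$ lie in $U'$. Thus
$z,a\in\cA$, and \eqref{eq_fin} gives the claim for $u\in U(2\Lambda)$.

The claim is clear for $u=K_\nu$ with $\nu\perp\Sigma$. Let $\beta\in\Sigma$. The
algebra $\cA$ contains $z$ and $F_\beta^\phi$, and the $\Ad(z)$-invariant component of
$F_\beta^\phi$ is $\phi(F_\beta)K_{-\beta}$. The other components are removed one at a
time by operations $u\mapsto zu-q^ruz$ with $r\neq0$. This gives
$z^nK_{-\beta}\in\cA$. The same argument, applied to $z_w$ and $h^{-1}F_\beta^\phi h$
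in the algebra $h^{-1}\cA h$, gives $z_w^nK_\beta\in h^{-1}\cA h$ by Lemma~\ref{lm_h}.

Now $U'$ is generated by $U(2\Lambda)$ and $\kk[\Sigma^\perp]$ together with either
the $K_\beta$ or the $K_{-\beta}$. As $z$ and $z_w$ commute with weight vectors up to
scalars, the claim passes to products, and the denominators can be put on either side.
\end{proof}

Together with Lemma~\ref{lm_conj} we obtain
\begin{equation}\label{eq_large}
u\in B_w\cap U'\quad\Longrightarrow\quad hz_w^nuh^{-1}\in B\ \text{ for all large }n .
\end{equation}

\subsection{The Borel property}

\begin{theorem}\label{thm_borel}
$B$ is a Borel subalgebra, and $\kk m_\lambda$ is the only $B$-stable line in
$V_\lambda$.
\end{theorem}
\begin{proof}
Let $Y\in\Um{w}$ and $X\in\Up{w_+}$ have weights $-\delta$ and $\gamma$. Since $B^+$
is orthogonal to $B^-$, relation \eqref{eq_double} reads
\begin{equation}\label{eq_cross}
Y^\phi X^{\phi_+}=X_1^{\phi_+}Y_1^\phi\,(Y_2,X_2)
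=q^{-(\gamma,\delta)}X^{\phi_+}Y^\phi+\cdots .
\end{equation}
In the omitted terms the weights of $X$ and $Y$ are both shortened by the same nonzero
element of $\Lambda_+$. So $B^+B^-\cong B^+\otimes B^-$ is a subalgebra. It is graded
by $\Lambda$ if we give $X^{\phi_+}$ and $Y^\phi$ the degrees $\gamma$ and $-\delta$.

List the shifted PBW generators of $B^+$ and then those of $B^-$, each in the order of
its reduced expression. For $Y=F_{\beta_k}$, the omitted terms in \eqref{eq_cross}
involve only earlier generators. Indeed $F_{\beta_1},\dots,F_{\beta_k}$ generate a
right coideal, and $Y_1$ has smaller height than $Y$. The same holds for
$F_{\beta_k}F_{\beta_i}-q^{(\beta_i,\beta_k)}F_{\beta_i}F_{\beta_k}$ with $i<k$, by the
Levendorskii--Soibelman relations \cite[Section~3.1]{HK11}, and for the images of
these relations under $\zeta$. So $B^+B^-$ is an iterated Ore extension. In the step
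belonging to a root $\beta$, the automorphism $\theta$ acts on degree $\eta$ by
$q^{-(\beta,\eta)}$. The derivation $\partial$ has degree $\pm\beta$, so
$\theta\partial=q^{\mp(\beta,\beta)}\partial\theta$. Finally adjoin the $K_\nu$ for a
basis of $\Sigma^\perp$, with $\partial=0$, and call the resulting algebra $R$.

We use a theorem of Goodearl and Letzter \cite[Thm.~2.3]{GL94}. Suppose that in an
iterated Ore extension of $\kk$ each $\theta$ scales the earlier generators by powers
of $q$ and satisfies $\theta\partial=q^r\partial\theta$ with $r\neq0$. Then all prime
ideals are completely prime. So no matrix algebra of size $>1$ is a quotient of $R$.
As $R$ and $B$ have the same image in any finite-dimensional $B$-module, $B$ is basic.

By \eqref{eq_large}, $h^{-1}Bh$ contains the elements $z_w^n\bT_w(E_iK_i^{-1})$. They
act nilpotently on $V_\lambda$, with common kernel $\kk v_{w\lambda}$. This proves the
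uniqueness of the line. A basic right coideal subalgebra containing $B$ preserves some
line in each $V_\lambda$. It therefore preserves $\kk m_\lambda$ and equals $B$.
\end{proof}

\section{The structure of the graded algebra}

\subsection{Triangular Borel subalgebras}
Let $C$ be a right coideal subalgebra of the form \eqref{eq_form}, with the given
$w,\phi$ and arbitrary $L,w_+,\psi$. By Lemma~\ref{lm_orth}, $C\subset B$ iff
\[
\tau(Y,X)=(Y^\phi,X^\psi)-\phi(Y)\psi(X)
\]
vanishes identically. Call a pair of weight vectors $(Y,X)$, of weights $-\delta$ and
$\gamma$, \emph{minimal} if the following holds: $\tau(Y,X)\neq0$, while
$\tau(\,\cdot\,,X')=0$ for all $X'$ of smaller height than $X$, and $\tau(Y',X)=0$ for
all $Y'$ of smaller height than $Y$. For a minimal pair, $\gamma$ and $\delta$ are
nonzero, and \eqref{eq_double} becomes
\begin{equation}\label{eq_defect}
Y^\phi X^\psi+\tau(Y,X)\,K_{-\gamma-\delta}=X_1^\psi Y_1^\phi\,(Y_2,X_2).
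\end{equation}
The right side lies in $C$. Hence
\begin{equation}\label{eq_inL}
0\neq\gamma+\delta\in L .
\end{equation}

\begin{proposition}\label{prop_contain}
If $C$ is basic, then $C\subset B(w,\phi)$. Hence the triangular Borel subalgebras are
exactly the $B(w,\phi)$.
\end{proposition}
\begin{proof}
Otherwise choose a minimal pair, and put $\nu=\gamma+\delta\in L$. The elements
$Y^\phi$ and $X^\psi$ are eigenvectors of $\Ad(K_\nu)$, with eigenvalues
$q^{-(\nu,\delta)}$ and $q^{(\nu,\gamma)}$. The pairing and the counit are invariant
under $\Ad(K_\nu)$, so $(\nu,\delta)=(\nu,\gamma)=(\nu,\nu)/2>0$. Thus every character
of $C$ kills $Y^\phi$. In particular $\phi(Y)=0$. As $C$ is basic, $Y^\phi X^\psi$ acts
nilpotently on every $V_\lambda$.

Now apply \eqref{eq_defect} to $m_\lambda$. In a term on the right, $Y_1$ and $X_1$
have weights $-\delta'$ and $\gamma'$ with $\delta'-\gamma'=\delta-\gamma$. The term
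with $\delta'=\delta$ kills $m_\lambda$, by \eqref{eq_eig}. In the other terms
$X_1^\psi\in U^+K_{-\gamma'}$ is orthogonal to $B^-$, by minimality. So
\eqref{eq_eig} and Lemma~\ref{lm_orth} give
\[
Y^\phi X^\psi m_\lambda=\big(c\,q^{(\delta-\gamma,w\lambda)}
-\tau(Y,X)\,q^{-(\delta+\gamma,w\lambda)}\big)\,m_\lambda ,
\]
with $c$ independent of $\lambda$. Since $\delta\neq0$, this eigenvalue is nonzero for
some $\lambda$. This is a contradiction.
\end{proof}

\subsection{Conjugation from the other side}
Return to the data $w_+,\phi_+$ of $B$ in Lemma~\ref{lm_tri}. The algebra $\zeta(B)$
is again a triangular Borel subalgebra, so $\zeta(B)=B(w_+,\phi_+\zeta)$. Let $h_+$ be
its conjugating element and put $g=\zeta(h_+)^{-1}$. This is a product of
$q$-exponentials of the root vectors $\zeta(E_\beta)\in U^-_{-\beta}K_\beta$, for
$\beta\in\Sigma(\phi_+)$.

\begin{proposition}\label{prop_opp}
We have $\Sigma(\phi_+)=\Sigma$ and $w_+=w'w_0$. Moreover
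$g^{-1}Bg\subset B_{w'}$ and $m_\lambda\in\kk\,gv_{w'\lambda}$.
\end{proposition}
\begin{proof}
Put $w''=w_+w_0$. Applying $\zeta$ to Lemma~\ref{lm_conj} gives
$g^{-1}Bg\subset B_{w''}$. So $gv_{w''\lambda}$ spans a $B$-stable line, which must be
$\kk m_\lambda$.

Let $\lambda$ be regular. The weights occurring in $hv_{w\lambda}$ lie in
$w\lambda+\N\Sigma$. They include $w\lambda$ and, by $\sl_2$-theory, all
$w\lambda+\beta$ with $\beta\in\Sigma$. So their differences generate $\Z\Sigma$. The
same argument for $gv_{w''\lambda}$ shows that they generate $\Z\Sigma(\phi_+)$. An
orthogonal basis of a lattice is unique up to signs and order. Hence
$\Sigma(\phi_+)=\Sigma$, and $w''\lambda-w\lambda\in\Z\Sigma$.

For $\beta\in\Sigma$, the highest component of $F_\beta^\phi$ is
$\phi(F_\beta)K_{-\beta}$, and the highest component of $m_\lambda$ has weight
$w''\lambda$. Comparing with \eqref{eq_eig} gives
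$(\beta,w''\lambda)=-(\beta,w\lambda)$. So $w''\lambda=w'\lambda$, and $w''=w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The classification follows from Theorem~\ref{thm_borel}, Lemma~\ref{lm_tri},
Propositions~\ref{prop_contain} and \ref{prop_opp}, and the uniqueness of the data in
\eqref{eq_form}. Since $\Sigma(\phi_+)=\Sigma$, we have $B\subset U'$, and hence
$B\subset\cA$. By \eqref{eq_large}, there is an Ore localization
\begin{equation}\label{eq_Bloc}
B[a^{-1}]=h\,(B_w\cap U')\,h^{-1}.
\end{equation}
Finally $B_w$ is free over $B_w\cap U'$ on the $K_\nu$,
$\nu\in\Lambda/\Lambda_\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
The algebra $R=U^-\kk[\Z\Sigma]$ contains $B^-$ and the components of $g^{\pm1}$. We
have $B\cap R=B^-$, because $B\cap U^{\leq0}=B^-\kk[\Sigma^\perp]$ and
$\Z\Sigma\cap\Sigma^\perp=0$. By Proposition~\ref{prop_opp} and \eqref{eq_Bw},
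\[
D:=g^{-1}B^-g\ \subset\ B_{w'}\cap R=\Um{w'}\,\kk[\Z\Sigma].
\]
Conversely let $u\in\Um{w'}\kk[\Z\Sigma]$. Applying $\zeta$ to \eqref{eq_large} for
$\zeta(B)$ gives $gK_{-4w'\rho}^n\,u\,g^{-1}\in B$ for large $n$. Write
$-4w'\rho=\nu+\nu_0$ with
\[
\nu=2(w\rho-w'\rho)\in\Z\Sigma,\qquad \nu_0=-2(w\rho+w'\rho)\in\Sigma^\perp .
\]
The element $K_{\nu_0}$ is a unit of $B$ and commutes with $g$. So
$gK_\nu^nug^{-1}\in B\cap R$, that is, $K_\nu^nu\in D$. This proves the first equality.

The graded algebra is spanned by the terms of highest degree, where $\deg F_i=-1$ and
$\deg K_i=0$. Conjugation by $g$ does not change these terms, so $\gr(B^-)=\gr(D)$.
This algebra lies in $\Um{w'}\kk[\Z\Sigma]$, and it contains $K_\nu^nu$ for every
homogeneous $u$ and large $n$. This proves the second equality. \qed

\subsection{Conjecture B}
Conjecture~B of \cite{LV19} characterizes the triangular Borel subalgebras by the
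equation $w'^{-1}w_+=w_0$. A condition on $L$ has to be added, as the example
$S(U^+)\subsetneq U^{\geq0}$ shows. The right condition is anticipated in
\cite[Section~7]{LV19}.

\begin{theorem}\label{thm_conjB}
A right coideal subalgebra $C$ of the form \eqref{eq_form} is a Borel subalgebra iff
$w'^{-1}w_+=w_0$ and $L=\Sigma^\perp$.
\end{theorem}
\begin{proof}
The conditions are necessary by Theorem~\ref{thmB}. Assume that they hold. We show
$\psi=\phi_+$, which gives $C=B$. Otherwise choose a weight vector $X$ of minimal
height with $c=\psi(X)-\phi_+(X)\neq0$. Its weight $\gamma$ is nonzero and lies in
$\Q\Sigma$, because $\Sigma(\psi)\perp L$. We have $X^\psi=X^{\phi_+}+cK_{-\gamma}$,
and $B^+$ is orthogonal to $B^-$. So for $Y$ of weight $-\delta$,
\[
\tau(Y,X)=c\,\phi(Y)\,\big(q^{-(\gamma,\delta)}-1\big).
\]
This is nonzero for $Y=F_\beta$ with a suitable $\beta\in\Sigma$. Hence $X$ belongs to
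a minimal pair, and in this pair $\delta\in\N\Sigma$. By \eqref{eq_inL} we get
$0\neq\gamma+\delta\in\Sigma^\perp\cap\Q\Sigma$, which is absurd.
\end{proof}

\section{Induction of one-dimensional characters}

\subsection{The characters}

\begin{proof}[Proof of Theorem~\ref{thmC} a)]
Let $\chi$ be a character of $B$. The shift $B_\chi$ is a quotient of $B$, so it is
basic. It has the form \eqref{eq_form} with data $w,\phi',\Sigma^\perp,w'w_0,\psi$,
where $\phi'(Y)=\chi(Y^\phi)$ and $\psi(X)=\chi(X^{\phi_+})$. Here
$\Sigma(\phi')$ and $\Sigma(\psi)$ lie in $\Q\Sigma$, since $\chi$ is invariant under
$\Ad(K_\nu)$ for $\nu\in\Sigma^\perp$. In particular $|\Sigma(\phi')|\leq|\Sigma|$.

Let $w''$ be attached to $\phi'$ as $w'$ is to $\phi$. By
Proposition~\ref{prop_contain}, $B_\chi\subset B(w,\phi')$. Comparing highest weights
in the positive parts gives $\Phi^+(w'w_0)\subset\Phi^+(w''w_0)$, that is,
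$\Phi^+(w'')\subset\Phi^+(w')$. But $\ell(w'')\geq\ell(w')$ by Theorem~\ref{thm_HK}. So
$w''=w'$, and $\Sigma(\phi')=\Sigma$. By Theorem~\ref{thm_conjB},
$B_\chi=B(w,\phi')$, so $\phi'$ determines $\psi$.

Thus $\chi$ is determined by the nonzero scalars $\chi(F_\beta^\phi)$,
$\beta\in\Sigma$, and by its restriction to $\kk[\Sigma^\perp]$. By Lemma~\ref{lm_h}
we have $\chi_\mu(F_\beta^\phi)=\phi(F_\beta)\mu(K_\beta)$, and
$\chi_\mu(K_\nu)=\mu(K_\nu)$ for $\nu\in\Sigma^\perp$. The claim follows, since every
character of $\Lambda_\Sigma=\Z\Sigma\oplus\Sigma^\perp$ extends to $\Lambda$.
\end{proof}

\subsection{The category $\cO_B$}
The algebra $U$ is a crossed product of $U'$ with $\Gamma=\Lambda/\Lambda_\Sigma$. So
the exact functor $U\otimes_{U'}-$ identifies $U'$-modules with $\Gamma$-graded
$U$-modules. It sends $U'\otimes_B\kk_\chi$ to $V(B,\chi)$. The commutative algebra
$H=B\cap hU^0h^{-1}$ plays the role of the Cartan part.

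\begin{definition}
Let $\cO_B$ be the category of $U'$-modules that are generated by a finite-dimensional
$B$-submodule on which $H$ acts diagonalizably.
\end{definition}

The group $\widehat\Gamma\subset\TT$ consists of sign characters, which are
one-dimensional $U$-modules. It meets the torsion-free group $q^P$ of integral weights
trivially. So we can choose a union $\TT_0\subset\TT$ of cosets of $q^P$ that restricts
bijectively onto $\Hom(\Lambda_\Sigma,\kk^\times)$, and we can arrange that it contains
any given weight.

Let $\cO$ be the category of finitely generated $U$-modules that are locally finite
over $B_w$ and are sums of weight spaces with weights in $\TT_0$. Twisting by $\bT_w$
identifies it with a sum of blocks of the usual category $\cO$, for which we refer to
\cite{VY20}. In particular its objects have finite length. Since $\kk[\Lambda_\Sigma]$
separates $\TT_0$, submodules and homomorphisms in $\cO$ are the same over $U'$ and
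over $U$.

For $M\in\cO$ let $\widehat M$ be the product of the weight spaces of $M$. The algebra
$\widehat U$ acts on it, because $\Sigma\subset-w\Lambda_+$. Put
\[
\cF(M)=U'\cdot hM\subset\widehat M .
\]

\begin{theorem}\label{thm_equiv}
The functor $\cF:\cO\to\cO_B$ is an exact equivalence, and $M'\mapsto\cF(M')$ is a
bijection from the submodules of $M$ to the $U'$-submodules of $\cF(M)$. Moreover
\[
\cF(M(\mu))\cong U'\otimes_B\kk_{\chi_\mu},\qquad \cF(M\otimes V)=\cF(M)\otimes V .
\]
\end{theorem}
\begin{proof}
\emph{Exactness.} The space $hM$ is a module over $hU'h^{-1}=\cA[a^{-1}]$. By
Proposition~\ref{prop_loc},
\[
\cF(M)=\bigcup_nz^{-n}hM\cong U'\otimes_{\cA}hM .
\]
This is an Ore localization, so $\cF$ is exact. If the finite-dimensional
$B_w$-submodule $M_0$ generates $M$, then $hM_0$ generates $\cF(M)$. So
$\cF(M)\in\cO_B$.

\emph{Homomorphisms and submodules.} Each eigenvalue of $z_w$ occurs on only finitely
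many weight spaces of $M$. Hence $M$ is the space of $z_w$-finite vectors in
$\widehat M$, and
\begin{equation}\label{eq_afin}
hM\text{ is the space of $a$-finite vectors in }\widehat M .
\end{equation}
So a homomorphism $\cF(M)\to\cF(M')$ restricts to an $\cA$-linear map $hM\to hM'$,
which determines it. The restriction is linear over $\cA[a^{-1}]$, and so it comes from
a homomorphism $M\to M'$. Thus $\cF$ is fully faithful.

If $N\subset\cF(M)$ is a submodule, then $N\cap hM$ is stable under $\cA$. It is also
stable under $a^{-1}$, as $a$ is diagonalizable on $hM$. So $N\cap hM=hM'$ for a
submodule $M'$, and $N=\bigcup z^{-n}hM'=\cF(M')$. Conversely
$\cF(M')\cap hM=hM'$ by \eqref{eq_afin}.

\emph{Induced modules.} Let $N_0$ be a finite-dimensional $B$-module on which $H$ is
diagonalizable. The element $a\in H$ is invertible on $N_0$, because $B$ is basic and
$\chi_\mu(a)=\mu(z_w)\neq0$. By \eqref{eq_Bloc}, $N_0$ becomes a module over
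$B_w\cap U'$ on which $\kk[\Lambda_\Sigma]$ is diagonalizable. Lifting its weights to
$\TT_0$ makes it a $B_w$-module $M_0$. Put
\[
M=U\otimes_{B_w}M_0=U'\otimes_{B_w\cap U'}M_0\in\cO .
\]
For $u\in\cA$, the element $h^{-1}uh$ is a finite sum of eigenvectors of $\Ad(z_w)$,
with eigenvalues $q^{r_1},\dots,q^{r_s}$, say. So the composite of the maps
$x\mapsto ax-q^{r_i}xa$ kills $u$. If $v\in N_0$ satisfies $av=tv$, it follows that
$\prod_i(a-q^{r_i}t)$ kills $u\otimes v\in\cA\otimes_BN_0$. Hence $a$ acts bijectively
on $\cA\otimes_BN_0$, and
\[
\cA\otimes_BN_0=\cA[a^{-1}]\otimes_{B[a^{-1}]}N_0\cong hM .
\]
Therefore $U'\otimes_BN_0\cong\cF(M)$. For $N_0=\kk_{\chi_\mu}$ we have $M=M(\mu)$.
Every object of $\cO_B$ is a quotient of some $U'\otimes_BN_0$. By the preceding steps
it is isomorphic to some $\cF(M/M')$.

\emph{Tensor products.} The element $\Theta_w$ maps $M\otimes V$ onto itself, and
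$\Theta_w^\phi$ maps $hM\otimes V$ onto itself. So Lemma~\ref{lm_h} gives
$h(M\otimes V)=hM\otimes V$. Now apply $z^{-n}\otimes z^{-n}$.
\end{proof}

This proves Theorem~\ref{thmC} b). In particular $\cO_B$ is abelian and closed under
subquotients, and it inherits enough projectives and injectives from $\cO$.

\subsection{Forgetting the grading}
Fix $\mu$, let $v\in L(\mu)$ be the generating vector, and put $m=hv$ and
$N=\cF(L(\mu))$. Then $N=U'm$ is an irreducible $U'$-module. By \eqref{eq_afin} and the
argument at the end of the proof of Theorem~\ref{thm_borel},
\begin{equation}\label{eq_line}
\kk m\text{ is the only $B$-stable line in }\widehat{L(\mu)} .
\end{equation}
To decompose $U\otimes_{U'}N$ we need to know which $K_\nu$ preserve $N$. Let $I$ be
the set of indices $i$ with $\mu(K_{w\alpha_i})\in\pm q_{\alpha_i}^{\N}$.

\begin{lemma}\label{lm_free}
If $\beta\in\Sigma\setminus\Phi_\mu$, then $E_\beta^jv\neq0$ for all $j$.
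\end{lemma}
\begin{proof}
Suppose that $E_\beta^jv=0$. By the Serre relations, the vectors killed by a power of
$E_\beta$ form a submodule. So $E_\beta$ acts locally nilpotently on $L(\mu)$. The same
holds for $F_\beta$, whose weight lies in $w\Phi^+$. By $\sl_2$-theory the set
\[
\Omega=\{\gamma\in\Lambda\mid\mu q^\gamma\text{ is a weight of }L(\mu)\}
\subset-w\Lambda_+
\]
is stable under an affine reflection with linear part $s_\beta$. Likewise it is stable
under affine reflections with linear parts $s_{w\alpha_i}$, $i\in I$. Let $W_I$ be the
group generated by the latter linear parts.

Let $r$ be the shortest element of $s_\beta W_I$ with respect to the simple roots
$w\alpha_i$. Then $rw\alpha_i\in w\Phi^+$ for $i\in I$. For $i\notin I$ we have
$-\N w\alpha_i\subset\Omega$. So $\Omega$ contains a ray in the direction
$-rw\alpha_i$, and again $rw\alpha_i\in w\Phi^+$. Hence $r=1$ and $s_\beta\in W_I$.
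This means $\beta\in\Phi_\mu$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_stab}
For $\nu\in\Lambda$ we have $K_\nu N=N$ iff $\nu\in\Lambda_\mu$.
\end{proposition}
\begin{proof}
Let $K_\nu N=N$ and $\beta\in\Sigma\setminus\Phi_\mu$. Then $z^nK_\nu m\in hL(\mu)$
for some $n$. Replacing $\nu$ by $\nu+4n\rho$ does not change the parity of
$r=\langle\nu,\beta^\vee\rangle$. So we may assume that $h^{-1}K_\nu hv$ is a finite sum
of weight vectors. As $\Sigma$ is linearly independent, the component of weight
$\mu q^{j\beta}$ is a nonzero multiple of $f_jE_\beta^jv$, where
\[
\sum_jf_jt^j=e_\beta(q_\beta^rt)/e_\beta(t).
\]
From the definition, $e_\beta(q_\beta^2t)=(1-bt)e_\beta(t)$ with
$b=q_\beta(q_\beta-q_\beta^{-1})^2$. This gives
\[
(q_\beta^{2j}-1)f_j=b\,(q_\beta^{2j-2}-q_\beta^{r})f_{j-1}.
\]
If $r$ were odd, all $f_j$ would be nonzero, and Lemma~\ref{lm_free} would give
infinitely many nonzero components. So $\nu\in\Lambda_\mu$.

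For the converse write $h=\sum h_\gamma$ with $\gamma=\sum n_\beta\beta\in\N\Sigma$.
We claim that for $\beta\in\Sigma\cap\Phi_\mu$ the coefficient $n_\beta$ is bounded on
the set of $\gamma$ with $h_\gamma v\neq0$. Choose a sign character $\sigma$ and
$n_i\in\N$ with $\mu(K_{w\alpha_i})=\sigma(K_{w\alpha_i})q_{\alpha_i}^{n_i}$ for
$i\in I$. Consider the weights $\eta=\sigma q^{w\lambda}$, where $\lambda$ is dominant
and $\langle\lambda,\alpha_i^\vee\rangle=n_i$ for $i\in I$. Their Zariski closure in
$\TT$ contains $\mu$, and $L(\eta)=\sigma\otimes V_\lambda$. By
Proposition~\ref{prop_opp} the weights of $m_\lambda$ lie in $w'\lambda-\N\Sigma$. So
$h_\gamma$ kills the generator of $L(\eta)$ as soon as
$n_\beta>-\langle w\lambda,\beta^\vee\rangle$, and this bound depends only on the
$n_i$. Now $h_\gamma$ kills the generator of $L(\eta)$ iff all elements of
$U_{-\gamma}h_\gamma$ kill the generator of $M(\eta)$. This is a Zariski closed
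condition on $\eta$, and the claim follows.

Let $\nu\in\Lambda_\mu$. Subtracting an element of $\Z\Sigma$, we may assume that
$\nu\perp\Sigma\setminus\Phi_\mu$. By the claim, $m$ is a finite sum of eigenvectors of
$K_\nu$. Their eigenvalues lie in $\mu(K_\nu)q^{\Z}$, so distinct eigenvalues have
distinct squares. Hence $K_\nu m\in\kk[K_{2\nu}]m\subset N$. As $K_\nu$ normalizes
$U'$ and $N$ is irreducible, $K_\nu N=N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC} c)--e)}
Define $L_B(\mu)=Um\subset\widehat{L(\mu)}$. If $K_\nu N\cong N$ as $U'$-modules, then
$K_\nu N$ contains a $B$-stable line, so $K_\nu N=N$ by \eqref{eq_line}. Thus by
Proposition~\ref{prop_stab}, $N$ is a module over $U''=U(\Lambda_\mu)$, and the
$U'$-modules $K_\nu N$, $\nu\in\Lambda/\Lambda_\mu$, are pairwise non-isomorphic. They
are permuted transitively by $U^0$. So $U\otimes_{U''}N$ is irreducible, and therefore
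it is isomorphic to $L_B(\mu)$. Note that it is semisimple over $U'$.

By \eqref{eq_line}, an isomorphism $L_B(\mu)\cong L_B(\eta)$ matches the unique
$B$-stable lines. So $\chi_\mu=\chi_\eta$, that is, $\eta=\sigma\mu$ with
$\sigma\in\widehat\Gamma$, and $L_B(\eta)=\sigma\otimes L_B(\mu)$. The isomorphism is
then a scalar on $N=U'm$. It commutes with the $K_\nu$, $\nu\in\Lambda_\mu$, which
forces $\sigma=1$ on $\Lambda_\mu$. Conversely, if $\sigma=1$ on $\Lambda_\mu$, then
$\sigma\otimes N=N$ over $U''$, and so $L_B(\eta)\cong L_B(\mu)$.

Since $N$ extends to $U''$, we have $U''\otimes_{U'}N=\bigoplus_\sigma\sigma\otimes N$,
summed over the characters of $\Lambda_\mu/\Lambda_\Sigma$. Extend these characters to
$\Lambda$. Then
\begin{equation}\label{eq_split}
U\otimes_{U'}\cF(L(\mu))\;\cong\;\bigoplus_\sigma L_B(\sigma\mu)
\end{equation}
is a sum of $[\Lambda_\mu:\Lambda_\Sigma]$ pairwise non-isomorphic irreducible modules.
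They are exactly the $L_B(\eta)$ with $\chi_\eta=\chi_\mu$.

Apply the exact functor $U\otimes_{U'}\cF(-)$ to a composition series of $M(\mu)$. By
Theorem~\ref{thm_equiv} and \eqref{eq_split}, the module $V(B,\chi_\mu)$ has finite
length, and
\[
[V(B,\chi_\mu):L_B(\eta)]=\sum_{\sigma\in\widehat\Gamma}[M(\mu):L(\sigma\eta)]
=\sum_{\sigma\in\widehat\Gamma}[M(\sigma\mu):L(\eta)].
\]
At most one $\sigma$ has $\sigma\eta\in\mu q^\Lambda$. This proves c).

An irreducible quotient of $V(B,\chi_\mu)$ is some $L_B(\eta)$, so it is semisimple
over $U'$. The $U'$-module $\cF(M(\mu))$ has a unique maximal submodule, with quotient
$N$. By adjunction, every map from $V(B,\chi_\mu)$ onto an irreducible module factors
through \eqref{eq_split}. This proves d).

If $M(\mu)$ is reducible, then so is $V(B,\chi_\mu)$, by c). If $M(\mu)$ is
irreducible, then $\Phi_\mu$ is empty and $\Lambda_\mu=\Lambda_\Sigma$. So
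\eqref{eq_split} has a single summand. This proves e). \qed

\section{Examples $A_1$ and $A_2$}

\subsection{Example $A_1$}
Let $w=s$ and $\phi(F)=\lambda'\neq0$. Then $h=e_\alpha(\lambda'E)$, and
\[
h^{-1}(F+\lambda'K^{-1})h=F+\lambda'K,\qquad
hK^{-1}h^{-1}=\lambda^{-1}(EK^{-1}+\lambda K^{-1}),
\]
where $\lambda\lambda'=q^2/\big((1-q^2)(q-q^{-1})\big)$. So $B$ is the quantum Weyl
algebra $B_{\lambda,\lambda'}$ of \cite{LV19}. Here $\Lambda_\Sigma=\Lambda$, and
$V(B,\chi_\mu)$ has the same lattice of submodules as $M(\mu)$. It is reducible iff
$\chi_\mu(F^\phi)=\lambda'\mu(K)$ equals $\pm q^{-n}\lambda'$ for some $n\in\N$. This
recovers \cite[Lemma~4.8]{LV19}.

\subsection{Example $A_2$}
For every Borel subalgebra $B(w,\phi)$ with $\phi\neq\varepsilon$, the set $\Sigma$
consists of one root $\beta$, and $[\Lambda:\Lambda_\Sigma]=2$. So $V(B,\chi_\mu)$ has
two irreducible quotients if $\beta\in\Phi_\mu$, and one otherwise.

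The simplest instance can be checked by hand. For $w=s_1$, the algebra $B$ is generated
by
\[
F_1+\lambda'K_1^{-1},\qquad E_1K_1^{-1}+\lambda K_1^{-1},\qquad E_2K_2^{-1},\qquad
(K_1K_2^2)^{\pm1}.
\]
The sign character $K_1\mapsto1$, $K_2\mapsto-1$ of $U$ agrees with the counit on $B$.
Hence both it and the trivial module are quotients of $V(B,\varepsilon)$. By
Theorem~\ref{thmC}, $V(B,\chi_\mu)$ has two irreducible quotients exactly when
$\mu(K_1)\in\pm q^{-\N}$. For generic $\mu$ these two quotients are
infinite-dimensional.

\section{Outlook}

We name two limits of our results.
\begin{enumerate}
\item Proposition~\ref{prop_contain} assumes a triangular decomposition, and so
Theorems~\ref{thmB} and \ref{thmC} concern triangular Borel subalgebras. They cover all
Borel subalgebras of any $U_q(\g)$ for which these are known to be triangular, as they
are for $\sl_2$ and $\sl_3$ by \cite{LV19}. We have not proved this in general.
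\item At roots of unity the $q$-exponentials are not defined, and none of our arguments
applies.
\end{enumerate}

\end{document}
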